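\documentclass[12pt,aps,prd,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{On the Exact Non-Commutative G\"odel-type Metric and the Threshold for Chronology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The metric defined by the Moyal product of tetrads is summed to all orders for stationary cylindrical geometries. For the G\"odel-type universes we obtain the exact critical radius, so far known only from a second-order calculation, and the global causal structure in all three classes. In the hyperbolic class, closed timelike curves disappear precisely when $\cosh(m\alpha)\geq4\omega^2/m^2$, where $\alpha$ is the non-commutative parameter. Above this threshold the space-time is globally hyperbolic. We then let the tetrad and the star product vary among those adapted to the symmetry, and find the necessary and sufficient condition for chronology to be attainable. It is attained by metrics that are smooth on $\mathbb{R}^4$.
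\end{abstract}

\maketitle

\section{Introduction}

The idea that coordinates may fail to commute goes back to quantization in phase space \cite{weyl} and to Snyder's model of space-time \cite{snyder}. It gained new force when it appeared in string theory \cite{seiberg}. In its simplest form one postulates
\begin{equation}
[\widehat{x}^{\mu},\widehat{x}^{\nu}]=i\theta^{\mu\nu},
\end{equation}
with constant antisymmetric $\theta^{\mu\nu}$, and represents this algebra on functions by the Moyal product
\begin{equation}\label{moyal}
(U\star V)(x)=\exp\left(\frac{i}{2}\theta^{\mu\nu}\frac{\partial}{\partial x^\mu}\frac{\partial}{\partial y^\nu}\right)U(x)V(y)\Big|_{y=x}.
\end{equation}
A direct way of bringing it into gravitation is to build the metric from the star product of tetrads \cite{chamseddine,wess,UA}. The outcome depends on the local Lorentz frame. It also depends on the twist, that is, on the vector fields whose derivatives enter Eq.~(\ref{moyal}). Such calculations usually stop at second order in $\theta^{\mu\nu}$; see \cite{juric} for a recent treatment in the related gauge approach. Metrics summed to all orders are known in a different construction, based on embeddings \cite{zhang}.

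Here we ask whether non-commutativity can remove the closed timelike curves (CTCs) of G\"odel's rotating universe \cite{godel} and of its homogeneous generalizations. Rebou\c{c}as and Tiomno \cite{RT} showed that these metrics, labelled by $m^2$ and the vorticity $\omega$, contain timelike circles when $m^2<4\omega^2$. The circles first appear at a critical radius. Later work has mostly asked which values of $(m^2,\omega)$ a given theory allows, for instance Ho\v{r}ava-Lifshitz gravity \cite{horava}, non-local gravity \cite{nonlocal}, or gravity with explicit symmetry breaking \cite{riquelme}. In \cite{das} an effective non-commutativity was derived from particle motion in these backgrounds. The work closest to ours is that of Ulhoa, Santos and Amorim \cite{USA}. For one tetrad, with $\theta^{12}=\alpha$ as the only non-zero parameter, they computed the metric to order $\alpha^2$ and found that the critical radius is displaced. To our knowledge this analysis has not been carried further. A truncated series cannot decide whether the CTCs disappear, because for G\"odel's metric this turns out to require $m\alpha$ of order one.

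The article has the following plan. In section II we sum the series for all tetrads and twists adapted to cylindrical symmetry. In section III we take the tetrad of \cite{USA} and determine the exact critical radius and the causal structure. In section IV we let the tetrad and the twist vary and prove the sharp condition (\ref{sharp}) for chronology. Section V contains our conclusions.

\section{Non-Commutative Metric Tensor to All Orders}

Let $g$ be a metric whose components in the coordinates $x^\mu=(t,r,\phi,z)$ depend on $r$ alone, with $\partial_t$ timelike and $\phi$ of period $2\pi$. The indices $A,B$ run over the Killing directions $0,2,3$. We take any tetrad $\hat e^a=\hat e^a{}_\mu(r)dx^\mu$ of $g$ and rotate it:
\begin{equation}\label{tetrad}
e^0=\hat e^0,\qquad E\equiv e^1+ie^2=e^{i\chi}(\hat e^1+i\hat e^2),\qquad e^3=\hat e^3 .
\end{equation}
Here $\chi=k_Ax^A$, with real constants $k_A$ and $k_2=1$.

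This form is dictated by the symmetry. Suppose that a tetrad is smooth on the axis and changes under the three symmetries only by constant Lorentz transformations, as in \cite{hohmann}. Then $e=\exp(x^AK_A)\hat e$, with commuting Lorentz generators $K_A$. On the axis, $\exp(\phi K_2)$ represents a rotation of the tangent space by $\phi$. After a constant Lorentz transformation, $K_2$ is therefore the generator of rotations in the $(1,2)$ plane. The generators commuting with it are combinations of this rotation and the $(0,3)$ boost. A boost part in $K_0$ or $K_3$ would make the rapidity of the frame, relative to observers along $\partial_t$, unbounded. For bounded rapidity we are left with Eq.~(\ref{tetrad}).

We also allow $\theta^{\mu\nu}$ to be constant in a radial coordinate other than $r$. Take the commuting vector fields $X_A=\partial_A$ and $X_1=v(r)\partial_r$, with $X_1$ complete, and let ${\cal L}_\mu$ be the Lie derivative along $X_\mu$. The star product of tensors for this abelian twist is \cite{AC}
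\begin{equation}\label{twist}
U\star V=\exp\left(\frac{i}{2}\theta^{\mu\nu}{\cal L}_\mu\otimes{\cal L}_\nu\right)(U\otimes V).
\end{equation}
For $v=1$ it is the product (\ref{moyal}) of the components. The deformed metric $\tilde g$ is the symmetric part of $\eta_{ab}\,e^a\star e^b$, as in \cite{USA}. Constant Lorentz transformations do not affect it.

If ${\cal L}_AU=ik_AU$ and ${\cal L}_AV=ik'_AV$, the exponential factorizes into the familiar Bopp shifts,
\begin{equation}\label{bopp}
U\star V=e^{-\frac{i}{2}\theta^{AB}k_Ak'_B}\left(e^{-\frac12\theta^{1A}k'_A{\cal L}_1}U\right)\otimes\left(e^{\frac12\theta^{1A}k_A{\cal L}_1}V\right).
\end{equation}
Each exponential of ${\cal L}_1$ is the pull-back by a flow of $X_1$. For $v=1$ and entire radial functions, as in section III, the series (\ref{twist}) converges absolutely to this expression by Taylor's theorem. For data that are only smooth, Eq.~(\ref{bopp}) is the standard meaning of the product at finite $\theta^{\mu\nu}$ \cite{rieffel}, and its expansion reproduces the series order by order.

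Now define
\begin{equation}
X=f(r)\partial_r,\qquad f=\theta^{1A}k_A\,v,
\end{equation}
and let $\psi_\pm$ be the flow of $X$ for the times $\pm\frac12$. Since $r\star\chi-\chi\star r=if$, the function $f$ is the local length of non-commutativity. The forms $e^0$ and $e^3$ have wave vector zero, so their products are undeformed. The forms $E$ and $\bar E$ have wave vectors $k$ and $-k$, and the phase in Eq.~(\ref{bopp}) equals one by antisymmetry. Hence
\begin{equation}
e^1\star e^1+e^2\star e^2=\tfrac12\left(E\star\bar E+\bar E\star E\right)=\tfrac12\psi_+^*(E\otimes\bar E)+\tfrac12\psi_-^*(\bar E\otimes E).
\end{equation}
Both $E\otimes\bar E$ and $\bar E\otimes E$ have the symmetric part $q=\hat e^1\otimes\hat e^1+\hat e^2\otimes\hat e^2$. We arrive at the exact metric
\begin{equation}\label{master}
\tilde g=g-q+\tfrac12\left(\psi_+^*q+\psi_-^*q\right).
\end{equation}
Thus the deformation replaces the transverse part of the metric by its average over two radial displacements. Writing $Q=q_{22}\geq0$, we have in particular
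\begin{equation}\label{g22}
\tilde g_{22}(r)=g_{22}(r)+\tfrac12\left[Q(\psi_+(r))-2Q(r)+Q(\psi_-(r))\right].
\end{equation}

The choice made in \cite{USA} is $v=1$, $\chi=\phi$ and $q=g_{11}dr^2+(g_{22}-g_{02}^2/g_{00})d\phi^2$. Then $f=\theta^{12}=\alpha$ and $\psi_\pm(r)=r\pm\alpha/2$, whatever the other five components of $\theta^{\mu\nu}$ may be. The only corrections are
\begin{eqnarray}
\tilde g_{11}-g_{11}&=&\left[\cosh\left(\tfrac{\alpha}{2}\partial_r\right)-1\right]g_{11},\nonumber\\
\tilde g_{22}-g_{22}&=&\left[\cosh\left(\tfrac{\alpha}{2}\partial_r\right)-1\right]\left(g_{22}-\frac{g_{02}^2}{g_{00}}\right).
\end{eqnarray}
Their $\alpha^2$ terms are those of \cite{USA}, except that the term $g_{02}^2(\partial_rg_{00})^2$ printed there needs a factor $2$. That term vanishes for the metrics to which we now turn.

\section{G\"odel-Type Universe}

The homogeneous G\"odel-type metrics are \cite{RT}
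\begin{equation}\label{gt}
ds^2=-(dt+Hd\phi)^2+dr^2+D^2d\phi^2+dz^2,
\end{equation}
with
\begin{equation}
H=\frac{2\omega}{m^2}\left[\cosh(mr)-1\right],\qquad D=\frac{\sinh(mr)}{m}.
\end{equation}
They form the hyperbolic ($m^2>0$), linear ($m=0$) and trigonometric ($m^2=-\mu^2<0$) classes. We take $\omega>0$, let $t$ range over $\mathbb{R}$, and write $G=D^2-H^2$.

In this section $v=1$, $\chi=\phi$ and $\hat e^a=(dt+Hd\phi,\,dr,\,Dd\phi,\,dz)$. Equation (\ref{master}) gives
\begin{equation}\label{exact}
d\tilde s^2=-(dt+Hd\phi)^2+dr^2+\tilde D^2d\phi^2+dz^2,
\end{equation}
where
\begin{equation}\label{Dt}
\tilde D^2=\frac{D(r+\frac\alpha2)^2+D(r-\frac\alpha2)^2}{2}=C\,D(r)^2+\frac{C-1}{2m^2},\qquad C=\cosh(m\alpha).
\end{equation}
The $\alpha^2$ term of $\tilde D^2$ is $\frac14\alpha^2\cosh(2mr)$. It equals the expression $\frac14\alpha^2(DD''+D'^2)$ of \cite{USA}. The coefficient $\frac18$ used in the next step of that paper should accordingly read $\frac14$.

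Assume $\alpha\neq0$, and also $\sin(\mu\alpha)\neq0$ in the trigonometric class. Then $\tilde D>0$ for all real $r$. The axis has opened into a throat of circumference $2\pi|D(\alpha/2)|$, and we continue the metric through it to $r\in\mathbb{R}$.

The resulting space-time is geodesically complete. Along a geodesic the quantities $\epsilon=\dot t+H\dot\phi$, $\tilde D^2\dot\phi-H\epsilon$ and $\dot z$ are constant, and so is $\dot r^2+\tilde D^2\dot\phi^2$. On a bounded interval of the affine parameter $r$ is therefore bounded, and then so are all the velocities.

Causality is governed by $\tilde G=\tilde D^2-H^2$ through three facts. They are of a standard kind for stationary metrics (see \cite{ladder} for the general theory), and we include the short proofs.

(a) \emph{If $\tilde G(r_0)<0$ for some $r_0$, the space-time is totally vicious}, meaning that any two events lie on a CTC. Indeed, since $H\geq0$, the helix $r=r_0$, $dz=0$, $dt=-\varepsilon\,d\phi$ with $d\phi>0$ is future-directed and timelike for $0<\varepsilon<H-\tilde D$. Any spatial path through $r_0$ lifts to a timelike curve if $t$ increases fast enough. Inserting turns of the helix makes the arrival time as early as we wish.

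(b) \emph{If $\tilde G\geq0$ everywhere, there are no CTCs.} A future-directed timelike curve has $\dot t>\tilde D|\dot\phi|-H\dot\phi\geq0$, so it cannot close. A zero of $\tilde G$ gives a closed null circle.

(c) \emph{If $\tilde G>0$ everywhere, the space-time is stably causal. If moreover $N=\tilde D/\sqrt{\tilde G}$ is bounded, it is globally hyperbolic.} To see this we write
\begin{equation}\label{adm}
d\tilde s^2=-N^2dt^2+dr^2+\tilde G\,(d\phi-\Omega dt)^2+dz^2,\qquad\Omega=H/\tilde G.
\end{equation}
The gradient of $t$ is timelike, which gives stable causality. Causal curves obey $|dr/dt|\leq N$. If $N$ is bounded, a causal curve with bounded $t$ stays in a compact range of $r$. There all coordinate speeds are bounded, so the curve has endpoints. Hence the surfaces of constant $t$ are Cauchy surfaces.

We begin with the hyperbolic class. Setting $\lambda=4\omega^2/m^2$ and $w=\cosh(mr)-1\geq0$, we find
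\begin{equation}\label{Gt}
m^2\tilde G=(C-\lambda)w^2+2Cw+\tfrac12(C-1).
\end{equation}
If $C<\lambda$, this polynomial has exactly one positive root. The circles are timelike for $|r|>\tilde r_c$, where
\begin{equation}\label{rc}
\sinh^2\left(\frac{m\tilde r_c}{2}\right)=\frac{C+\sqrt{C^2+\frac12(\lambda-C)(C-1)}}{2(\lambda-C)} .
\end{equation}
This is the critical radius to all orders. It increases with $|\alpha|$, because $\tilde G$ increases with $C$, and it diverges as $C\to\lambda$. For $\alpha=0$ it becomes the commutative value $r_c$, given by $\sinh^2(mr_c/2)=m^2/(4\omega^2-m^2)$. Using $G'(r_c)=-2D(r_c)$, the first correction is
\begin{equation}
\tilde r_c=r_c+\frac{m\cosh(2mr_c)}{8\sinh(mr_c)}\,\alpha^2+O(\alpha^4).
\end{equation}
If $C>\lambda$, then $\tilde G>0$ and $N^2\to C/(C-\lambda)$ as $|r|\to\infty$, so (c) gives global hyperbolicity.

If $C=\lambda$, we still have $\tilde G>0$. A stably causal space-time with a complete timelike Killing field is causally continuous \cite{JS}. We now show that causal futures need not be closed in this case. Here $\Omega$ is bounded and $N\sim\frac12e^{m|r|/2}$. Therefore
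\begin{equation}
x(r)=\int_{|r|}^\infty\frac{dr'}{N(r')}
\end{equation}
is finite, and $Nx\leq\kappa$ for some constant $\kappa$. Put $T=x(0)$ and consider the events
\begin{equation}
p=(0,0,0,0),\qquad p'=\left(2T,\;0,\;2\int_0^\infty\frac{\Omega}{N}\,dr,\;Z\right),\qquad Z>\pi\kappa .
\end{equation}
A null curve from $p$ with $d\phi=\Omega dt$ can go out to $r=R$, advance by $Z$ along $z$ in the time $Z/N(R)$, and return to $r=0$. Its endpoint tends to $p'$ as $R\to\infty$.

Suppose that a causal curve joined $p$ to $p'$, and set $\tau=t-T$ along it. Then $|dx|\leq d\tau$, which implies $x\geq|\tau|$. Equality can hold only on an initial and a final segment, where $|dx|=d\tau$ and hence $dz=0$. In between,
\begin{equation}
|dz|\leq\frac{\kappa}{x}\sqrt{d\tau^2-dx^2}\leq\kappa\,\frac{x\,d\tau-\tau\,dx}{x\sqrt{x^2-\tau^2}}=\kappa\;d\arcsin\frac{\tau}{x}.
\end{equation}
The second step uses $(x\,d\tau-\tau\,dx)^2-(x^2-\tau^2)(d\tau^2-dx^2)=(\tau\,d\tau-x\,dx)^2$. Integration gives $Z\leq\pi\kappa$, a contradiction. So the causal future of $p$ is not closed, and the space-time is neither causally simple nor globally hyperbolic.

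Altogether, in the hyperbolic class with $\alpha\neq0$,
\begin{equation}\label{tri}
\begin{array}{ll}
\cosh(m\alpha)<4\omega^2/m^2:&\text{totally vicious},\\
\cosh(m\alpha)=4\omega^2/m^2:&\text{causally continuous, not causally simple},\\
\cosh(m\alpha)>4\omega^2/m^2:&\text{globally hyperbolic}.
\end{array}
\end{equation}
G\"odel's own metric has $m^2=2\omega^2$, so it loses all its CTCs at $m|\alpha|=\ln(2+\sqrt3)$.

The threshold has a simple interpretation. From Eq.~(\ref{Dt}), the vorticity and the transverse curvature are given by
\begin{equation}
\frac{H'}{2\tilde D}=\frac{\omega D}{\tilde D},\qquad\frac{\tilde D''}{\tilde D}=m^2+\frac{\sinh^2(m\alpha)}{4m^2\tilde D^4}.
\end{equation}
Far from the throat the geometry is again of G\"odel type, with the same $m$ and the reduced vorticity $\omega/\sqrt C$. The inequality $C\geq\lambda$ is the condition of \cite{RT} for this asymptotic geometry.

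In the linear class $\tilde G=r^2+\frac14\alpha^2-\omega^2r^4$. The space-time is totally vicious for every $\alpha$, and
\begin{equation}
\tilde r_c^{\,2}=\frac{1+\sqrt{1+\omega^2\alpha^2}}{2\omega^2}.
\end{equation}

In the trigonometric class $C=\cos(\mu\alpha)\in(-1,1)$. With $u=1-\cos(\mu r)\in[0,2]$ we have
\begin{equation}
\mu^2\tilde G=\tfrac12(1-C)+2Cu-\left(C+\frac{4\omega^2}{\mu^2}\right)u^2 .
\end{equation}
This is positive at $u=0$. Dividing by $u^2$ and setting $s=1/u$, we see that $\tilde G\geq0$ everywhere if and only if $4\omega^2/\mu^2\leq\lambda_*$, where
\begin{equation}
\lambda_*=\min_{s\geq1/2}\left[\tfrac12(1-C)s^2+2Cs-C\right]=
\begin{cases}
(1-C)/8,& C\geq-\frac13,\\
-C(1+C)/(1-C),& C\leq-\frac13 .
\end{cases}
\end{equation}
For $4\omega^2/\mu^2>\lambda_*$ the space-time is totally vicious. At equality it has closed null curves but no CTCs. For $4\omega^2/\mu^2<\lambda_*$ it is globally hyperbolic, since $N$ is periodic and hence bounded. The largest value of $\lambda_*$ is $(\sqrt2-1)^2$, taken at $C=1-\sqrt2$. Thus some admissible $\alpha$ removes the CTCs of this class exactly when $2\omega/\mu\leq\sqrt2-1$, although the undeformed metrics always have them.

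\section{General Tetrads and Twists}

The results above might be an accident of one tetrad, or of a twist that is singular on the axis. We therefore return to arbitrary tetrads (\ref{tetrad}) and twists (\ref{twist}) for the metric (\ref{gt}). The rapidity $b(r)\geq0$ of the tetrad relative to the matter is defined by $\cosh b=e^0(\partial_t)$. We fix $\ell>0$ and $\beta\geq0$, and call a deformation admissible if $|f|\leq\ell$ and $b\leq\beta$ everywhere. We shall prove the following statement.

\emph{In the hyperbolic class with $m^2<4\omega^2$, some admissible deformation is a Lorentzian metric without CTCs if and only if}
\begin{equation}\label{sharp}
\left[\cosh(m\ell)-1\right]\left(\cosh\beta+\frac{2\omega}{m}\sinh\beta\right)^2\geq\frac{4\omega^2}{m^2}-1 .
\end{equation}
\emph{If (\ref{sharp}) fails, every admissible deformation has $\tilde g_{22}<0$ at arbitrarily large radii. If it holds, there is one for which the tetrad, the twist and $\tilde g$ are smooth on $\mathbb{R}^4$, axis included, and $\tilde g$ is stably causal. This metric is globally hyperbolic when the inequality is strict. In the linear class, every admissible deformation has $\tilde g_{22}<0$ at arbitrarily large radii, for all $\ell$ and $\beta$.}

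In the hyperbolic class we use units with $m=1$, so that $D=\sinh r$, $H=\sqrt\lambda\,w$ and $G=2w-(\lambda-1)w^2$. We put
\begin{equation}
P=D\cosh\beta+H\sinh\beta,\qquad F=\left(\cosh\beta+\sqrt\lambda\sinh\beta\right)^2 .
\end{equation}
Condition (\ref{sharp}) then reads $(\cosh\ell-1)F\geq\lambda-1$. Since $w\leq D$ for $r\geq0$,
\begin{equation}\label{Pb}
Fw^2\leq P^2\leq FD^2 .
\end{equation}

We first prove necessity. Write $\partial_\phi=H\partial_t+Dn$, where $n$ is a unit vector orthogonal to $\partial_t$. Since $|e^0(n)|\leq\sinh b$, we have $|e^0(\partial_\phi)|\leq H\cosh\beta+D\sinh\beta$. From $G=-e^0(\partial_\phi)^2+Q+e^3(\partial_\phi)^2$ it follows that
\begin{equation}\label{Qb}
0\leq Q\leq G+(H\cosh\beta+D\sinh\beta)^2=P^2 .
\end{equation}

Suppose that $\tilde g_{22}\geq0$ for all $r\geq r_0$, where $r_0>r_c$. The metric is unchanged by $f\to-f$, so we may assume $\psi_+(r_0)\geq r_0$. The points $r_{j+1}=\psi_+(r_j)$ then satisfy $0\leq r_{j+1}-r_j\leq\ell/2$. Beyond $r_c$ the function $G$ is negative and decreasing. Equation (\ref{g22}) therefore gives, for $Q_j=Q(r_j)$ and $j\geq1$,
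\begin{equation}
Q_{j+1}-2Q_j+Q_{j-1}\geq2|G(r_j)|\geq2|G(r_0)|>0 .
\end{equation}
The differences $Q_{j+1}-Q_j$ are eventually positive. After discarding finitely many terms we may assume $Q_1\geq Q_0$, and two summations give
\begin{equation}\label{sum}
P(r_n)^2\geq Q_n\geq2\sum_{k=1}^{n-1}k\,|G(r_{n-k})| .
\end{equation}
The right side is unbounded, so $r_n\to\infty$. At large $r$ we have $|G|/D^2\to\lambda-1$ and $D^2\sim e^{2r}/4$. Since $r_n-r_{n-k}\leq k\ell/2$, for each fixed $k$
\begin{equation}
\liminf_{n\to\infty}\frac{|G(r_{n-k})|}{D(r_n)^2}\geq(\lambda-1)e^{-k\ell}.
\end{equation}
We divide Eq.~(\ref{sum}) by $D(r_n)^2$ and use Eq.~(\ref{Pb}). All the terms are positive, so we may keep finitely many, let $n\to\infty$, and then restore the rest:
\begin{equation}
F\geq2(\lambda-1)\sum_{k=1}^\infty k\,e^{-k\ell}=\frac{\lambda-1}{\cosh\ell-1}.
\end{equation}
This is condition (\ref{sharp}).

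In the linear class, Eqs.~(\ref{Qb}) and (\ref{sum}) hold with $D=r$ and $H=\omega r^2$. There $P(r_n)^2/r_n^4$ is bounded, while $|G(r_{n-k})|/r_n^4\to\omega^2$ for each $k$. Since $\sum k$ diverges, this is a contradiction for all $\ell$ and $\beta$.

We now assume (\ref{sharp}) and construct the deformation. Put $a=\ell/2$, and choose $\delta>0$ so small that
\begin{equation}\label{delta}
\delta\leq a,\qquad\delta<r_c,\qquad P(\delta)^2\leq2w(a).
\end{equation}
Let $f$ be smooth, odd, concave for $r\geq0$, and equal to $\ell$ for $r\geq\delta$. Then $f$ is non-decreasing, $f\geq\ell r/\delta$ on $[0,\delta]$, and $X=f\partial_r$ is a smooth complete vector field on $\mathbb{R}^4$. We take $v=f$, $\theta^{12}=1$ and $\chi=\phi$.

The maps $\psi_\pm$ shift the coordinate $\rho=\int dr/f$ by $\pm\frac12$, and the interval $0<r<\delta$ has infinite length in $\rho$. We can therefore choose a smooth non-decreasing function $b(r)$ that vanishes near the axis, equals $\beta$ for $r\geq\delta$, and satisfies $d(\sinh^2b)/d\rho\leq2$. The tetrad is defined by $\hat e^1=dr$, $\hat e^3=dz$ and
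\begin{eqnarray}
\hat e^0&=&\cosh b\,(dt+Hd\phi)+\sinh b\,D\,d\phi,\nonumber\\
\hat e^2&=&\sinh b\,(dt+Hd\phi)+\cosh b\,D\,d\phi .
\end{eqnarray}
Near the axis $E=d(re^{i\phi})+i(D-r)e^{i\phi}d\phi$ and $e^0=dt+Hd\phi$, which are smooth. Hence $q$ and $\tilde g$ are smooth on $\mathbb{R}^4$.

Close to the axis, $\tilde g$ is the sum of $-(dt+Hd\phi)^2$, $dz^2$ and a Riemannian metric on the transverse plane. The form $Hd\phi$ vanishes on the axis, so there $\tilde g$ is Lorentzian and the surfaces of constant $t$ are spacelike. For $r>0$ the only off-diagonal component is $\tilde g_{02}$. We have $\tilde g_{33}=1$, $\tilde g_{11}=\frac12[(\psi_+')^2+(\psi_-')^2]>0$ and, by the slow variation of $b$,
\begin{equation}
\tilde g_{00}=-\cosh^2b(r)+\tfrac12\left[\sinh^2b(\psi_+(r))+\sinh^2b(\psi_-(r))\right]\leq-\tfrac12 .
\end{equation}
It remains to show that $\tilde g_{22}>0$ for $r>0$. Then $\tilde g$ is Lorentzian and the gradient of $t$ is timelike everywhere, which gives stable causality.

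For this tetrad $Q=(D\cosh b+H\sinh b)^2$, and $Q/r^2$ is non-decreasing. If $0<r\leq\delta$, the flow of $X$ carries $r$ to $2r$ in a time at most $r/f(r)\leq\delta/\ell\leq\frac12$. Thus $\psi_+(r)\geq2r$ and $Q(\psi_+(r))\geq4Q(r)$. Equation (\ref{g22}) gives $\tilde g_{22}\geq G+Q$, which is positive because $r<r_c$.

Now let $r\geq\delta$, and define $\Pi=P^2$ on the positive half-line and $\Pi=0$ on the negative one. Then $Q(r)=\Pi(r)$ and $Q(\psi_+(r))=\Pi(r+a)$. Moreover,
\begin{equation}\label{minus}
Q(\psi_-(r))\geq\Pi(r-a)-2w(r).
\end{equation}
Indeed, for $r\geq a+\delta$ we have $Q(\psi_-(r))=\Pi(r-a)$. For $r\leq a$ we have $\Pi(r-a)=0$. In between, $\Pi(r-a)\leq P(\delta)^2\leq2w(r)$ by Eq.~(\ref{delta}).

On the positive half-line $P'\geq P\geq0$ and $P''\geq P$. So $\Pi$ is continuously differentiable, piecewise smooth, and satisfies $\Pi''\geq4\Pi$. The function $y(s)=\frac12[\Pi(r+s)+\Pi(r-s)]$ then obeys $y''\geq4y$ and $y'(0)=0$. Consequently $y'\cosh2s-2y\sinh2s$ starts from zero and does not decrease, so $y/\cosh2s$ does not decrease for $s\geq0$. At $s=a$ this says
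\begin{equation}\label{mean}
\tfrac12\left[\Pi(r+a)+\Pi(r-a)\right]\geq P(r)^2\cosh\ell .
\end{equation}
Inserting Eqs.~(\ref{minus}), (\ref{mean}) and (\ref{Pb}) into Eq.~(\ref{g22}), we obtain
\begin{equation}\label{pos}
\tilde g_{22}\geq G+(\cosh\ell-1)P^2-w\geq w+\left[(\cosh\ell-1)F-(\lambda-1)\right]w^2>0 .
\end{equation}

Finally, for $r>a+\delta$ we have $\tilde g_{00}=-1$, $\tilde g_{11}=1$ and $\tilde g_{02}=O(w)$. If (\ref{sharp}) is strict, Eq.~(\ref{pos}) shows that $N^2=1+\tilde g_{02}^2/\tilde g_{22}$ is bounded there. Causal curves then cannot reach $r=\infty$ in finite $t$, and the argument of (c) gives global hyperbolicity. This completes the proof.

Three consequences are worth noting. For tetrads comoving with the matter ($\beta=0$), condition (\ref{sharp}) is $\cosh(m\ell)\geq4\omega^2/m^2$. The threshold (\ref{tri}) is therefore optimal among all such tetrads and twists, and it can be reached without opening the axis.

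Next, the proof of necessity uses the bounds on $f$ and $b$ only at large $r$. A twist with $f\to0$ at infinity thus never removes the timelike circles at bounded rapidity.

Lastly, for large $\beta$ the least length allowed by (\ref{sharp}) behaves as
\begin{equation}
\ell_{\min}\sim\frac{2\sqrt{2(\lambda-1)}}{m\,(1+\sqrt\lambda)}\;e^{-\beta}.
\end{equation}
An arbitrarily small non-commutativity can restore chronology, provided that the preferred frame moves fast enough relative to the matter.

\section{Conclusion}

We summed the non-commutative corrections to stationary cylindrical metrics in the closed form (\ref{master}). For the G\"odel-type universes this gave the exact critical radius (\ref{rc}) and the causal structure of all three classes. Non-commutativity can do more than displace the critical radius: it can make G\"odel's universe globally hyperbolic. In the hyperbolic class, the inequality (\ref{sharp}) says exactly when CTCs can be removed, over all tetrads and twists of the form considered. In the linear class they cannot be removed.

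As in \cite{USA}, $\tilde g$ is treated here as an effective metric, and no field equation is imposed on it. We have not considered tetrads or twists that break the cylindrical symmetry, and the trigonometric class was treated only for the tetrad and twist of section III.

\end{document}
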